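# Clifford algebras and Shimura's lift: singular primes and forms in more than three variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Andrianov's automorph class lift is extended from ternary forms and nonsingular primes to all nonsingular integral forms in an odd number of variables and to all multipliers. For ternary forms his two-fold covering is generalized to every multiplier. For positive definite forms we determine exactly when the representations counted by Shimura's lift can be parametrized by quadratic maps. This happens only in 3, 5 and 9 variables. Whenever it happens, the lift of the theta-series of an individual form of any level is an explicit combination of theta-series in 4, 8 or 16 variables.

**Key words:** automorphs, Clifford orders, Hopf maps, Shimura's lift, theta-series.

### Contents

Introduction
§1. Automorph class lift for arbitrary multipliers
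§2. The two-fold covering
§3. Spinor lattices
§4. Shimura's lift of individual theta-series
§5. Necessity of the conditions
§6. Concluding remarks
References

## Introduction

Shimura's lift [14] takes modular forms of weight $m/2$, with $m$ odd, to forms of weight $m-1$. Ponomarev [11] wrote the lifts of certain ternary theta-series in terms of quaternary ones. F. Andrianov [1] looked for the algebraic source of such identities. Let $q$ be a ternary form, $n$ the norm of its even Clifford order, and $p\nmid\det q$ a prime. He proved that the automorph classes of $n$ with multiplier $p$ cover twice the primitive classes of $q$ with multiplier $p^2$. He left open the treatment of singular primes, of individual theta-series, and of forms in more than three variables.

Away from the determinant the ternary theory is well understood; see Schulze-Pillot [13] and Hein, Tornaría and Voight [6]. In more variables, lifts of particular diagonal forms are computed in [12]. I know of no general results on singular multipliers, or on the higher-dimensional question of [1]. Our results are summarized in two propositions, whose terms are defined in Notations and in §§2 and 5.

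**Proposition A.** *Let $q$ be a nonsingular integral form in an odd number $m\ge3$ of variables, with $\det q=2\Delta$. Let $n$ be the norm of its even Clifford order $O$.*

1. *Every class of primitive automorphs of $q$, with any multiplier and of degree $d$, lifts to a class $\Psi$ of automorphs of $n$ with multiplier $d^2$. This class has a canonical divisor $\Upsilon$ with multiplier $d$. The map $\Psi$ is injective, and the fibres of $\Upsilon$ are known explicitly. In particular $\Upsilon$ is injective on regular classes, and all classes are regular if $\Delta$ is square-free.*
2. *If $m=3$, then for every $b>1$ the strictly one-sided ideals of type $b$ in $O$ form a two-fold covering of the regular classes with multiplier $b^2$. The theorem of [1] is the case $b=p\nmid2\Delta$.*
3. *Let $p\nmid 2\Delta$. The classes with multiplier $p$ that are one-sided ideals of $O$ form a two-fold covering of the classes of degree $p$ if and only if $m\le5$.*

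**Proposition B.** *Let $q$ also be positive definite, and let $a$ be a square-free positive integer represented by $q$ over $\mathbb Q$. The following are equivalent:*

1. *the representations counted by the $a$-th Shimura lift of $\Theta(z,q)$ have a quadratic parametrization;*
2. *the Clifford algebra of $q/a$ has a module of dimension $2(m-1)$ over $\mathbb Q$;*
3. *$m=3$; or $m=5$ and $a\Delta$ is a square; or $m=9$, $a\Delta$ is a square and $O\otimes\mathbb Q$ is a matrix algebra.*

*In these cases formula (4.3) expresses the lift, with all its Fourier coefficients, as a rational linear combination of theta-series in $2(m-1)$ variables.*

**Corollary.** *Every Shimura lift of the theta-series of any positive definite ternary form is a rational linear combination of theta-series of left ideals of its even Clifford order.*

Several ingredients come from earlier work. Ideals of Clifford orders attached to pairs of lattices go back to Eichler [3], and neighbouring lattices to Kneser [8]. The first step in Theorem 2.1 is an elementary form of the identification of a conic with the Brauer–Severi scheme of its even Clifford algebra; see Chan and Ingalls [2]. The maps in §3 are the classical Hopf maps. For the quaternionic and octonionic theta-series behind them, compare Ihara [7] and Eie and Krieg [4]. The passage from a determinant to a Clifford module in §5 occurs in Netzer and Thom [10].

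### Notations

Let $(V,q)$ be a nonsingular rational quadratic space of dimension $m=2k+1\ge3$, and put $\beta(v,w)=q(v+w)-q(v)-q(w)$. Fix an integral lattice $L\subset V$, so that $q(L)\subset\mathbb Z$. The determinant of $\beta$ on $L$ is $2\Delta$ with $\Delta\in\mathbb Z$. A subscript $p$ denotes completion.

The Clifford algebra is $C(V)=C_0(V)\oplus C_1(V)$, and $x\mapsto\bar x$ is its antiautomorphism fixing $V$. The subring $C(L)$ generated by $L$ is free on the ordered monomials in a basis of $L$. The order $O=C_0(L)$ has rank $\kappa=2^{m-1}$. The algebra $C_0(V)$ is central simple of degree $2^k$, and $O/pO\cong M_{2^k}(\mathbb F_p)$ for $p\nmid\Delta$; see [9].

Let $\operatorname{tr}$ be the reduced trace of $C_0(V)$, extended by zero to $C_1(V)$. It is a multiple of the regular trace, so $\operatorname{tr}(xy)=\operatorname{tr}(yx)$ on $C(V)$. The *norm* is
$$n(x)=\tfrac12\operatorname{tr}(x\bar x).$$
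It is integral on $O$, and for $m=3$ it is the quaternion norm.

An *automorph* of an integral form $f$ with multiplier $c>0$ is an integral matrix $A$ such that $f[A]/c$ is integral and has the same determinant as $f$. We identify its class $A\cdot GL(\mathbb Z)$ with the lattice spanned by its columns. One class then *divides* another if it contains it. This is the convention of [1, Theorem 6.5]; the map $A\mapsto cA^{-1}$ gives the opposite one.

Multipliers of $q$ are squares $b^2$. Its primitive classes are the lattices $bL'$, where $L'\subset V$ is integral of determinant $2\Delta$ and $b$ is the least positive integer with $bL'\subset L$. We refer to such a class simply as $L'$. Its *degree* is
$$d=[L':L\cap L']=[L:L\cap L'].$$
Put
$$L^\dagger=L'+\{w\in L:\ \beta(w,L')\subset\mathbb Z\}.$$
The class is *regular* if $L^\dagger=L'$. The lattice $L^\dagger$ is integral, so $[L^\dagger:L']^2$ divides $\Delta$. This index also divides $d$. Hence a class is regular unless $p^2\mid\Delta$ for some $p\mid d$.

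## 1. Automorph class lift for arbitrary multipliers

For a class $L'$ of degree $d$, let $J=J_0\oplus J_1$ be the additive group $C(L')C(L)$. Define
$$\Psi(L')=d\,C_0(L'),\qquad \Upsilon(L')=dJ_0=d\bigl(C_0(L')C_0(L)+C_1(L')C_1(L)\bigr).\tag{1.1}$$
Up to conjugation, the ideal used in [1] is the first summand of $\Upsilon$. Adding the second allows us to treat singular primes.

**Lemma 1.1.** *Choose a basis $e_i$ of $L_p$ such that the $p^{-r_i}e_i$ form a basis of $L'_p$, with $r_1\ge\dots\ge r_m$. Then the ordered monomials in the vectors $p^{-\max(r_i,0)}e_i$ form a basis of $J_p$. Consequently*
$$dJ\subset C(L),\qquad [J_i:C_i(L)]=d^{\kappa/2},\qquad J\cap\mathbb Q=\mathbb Z,\qquad J\cap V=L+L'.\tag{1.2}$$

*Proof.* Write $L_p=P\oplus R$ and $L'_p=P'\oplus R'$, where $P$ and $P'$ correspond to the indices with $r_i>0$. Then $P\subset P'$ and $R'\subset R$. Therefore
$$J_p=C(P')C(R')C(L_p)=C(P')C(P)C(R)=C(P')C(R),$$
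which gives the basis. For (1.2), note that $\operatorname{ord}_pd=\sum\max(r_i,0)$, and that each index occurs in $\kappa/2$ monomials of either parity. ∎

**Theorem 1.2.** *Let $L'$ be any class, of degree $d$.*

1. *$\Psi(L')\subset\Upsilon(L')\subset O$ are classes of automorphs of $n$ with multipliers $d^2$ and $d$. The second is a right ideal of $O$.*
2. *The map $\Psi$ is injective.*
3. *Two classes have the same image under $\Upsilon$ if and only if they have the same lattice $L^\dagger$. In particular $\Upsilon$ is injective on regular classes.*

*Proof.* (1) The inclusions follow from (1.2), and $\Upsilon$ is clearly a right ideal. Since $\sum r_i=0$, the orders $C_0(L')$ and $O$ have the same covolume. Thus
$$[O:\Psi]=d^\kappa,\qquad [O:\Upsilon]=d^{\kappa/2}.$$
So $n/d^2$ on $\Psi$ and $n/d$ on $\Upsilon$ have the required determinant. The first form is evidently integral.

The lattice $\Upsilon$ is spanned by elements $dx'x$, where $x'$ and $x$ are products of vectors of $L'$ and $L$ of the same parity. The norm of such an element lies in $d^2\mathbb Z$. For two of them, the polar form of $n$ has the value
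$$\operatorname{tr}\bigl(dx'x\cdot d\bar y\,\bar y'\bigr)=d\operatorname{tr}\bigl((d\bar y'x')\,x\bar y\bigr).$$
This lies in $d\mathbb Z$ because $dC(L')\subset C(L)$. Hence $n/d$ is integral on $\Upsilon$.

(2) The index of $\Psi$ determines $d$, so $\Psi$ determines $C_0(L')$. The image of $C_0(L')\cap(\mathbb Q+V\cdot V)$ modulo $\mathbb Q$ is $\bigwedge^2L'$. If two lattices have the same exterior square, their relative elementary divisors satisfy $c_ic_j=1$ for all $i\ne j$. As $m\ge3$, the lattices coincide.

(3) We first show that $\Upsilon$ determines $J$. Let $\omega(x)$ be the coefficient in $x$ of the top monomial in a basis $e_i$ of $L$. For monomials $e_S,e_T$ with $|S|+|T|\le m$, the value $\omega(\bar e_Se_T)$ is $\pm1$ if $S$ and $T$ are complementary, and is zero otherwise. So $\omega(\bar xy)$ is a perfect pairing of $C_0(L)$ with $C_1(L)$.

Since $\bar JJ\subset d^{-1}C(L)$, the pairing $d\,\omega(\bar xy)$ is integral on $J_0\times J_1$. By (1.2) its determinant is $\pm1$. Thus $J_1$ is the dual of $J_0$. As $d$ can be read from the index of either $\Upsilon$ or $J$, these two lattices determine each other.

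Next we claim that
$$L^\dagger=\{v\in V:\ vJ\subset J\}.$$
If $w\in L$ and $\beta(w,L')\subset\mathbb Z$, then moving $w$ past a product of vectors of $L'$ produces only extra terms in $C(L')$. Hence $wJ\subset J$.

Conversely, let $vJ\subset J$. Then $v\in J\cap V$, so $v=v'+w$ with $v'\in L'$, $w\in L$ and $wJ\subset J$. For $x\in L'$ we get $\beta(w,x)=wx+xw\in J\cap\mathbb Q=\mathbb Z$. This proves the claim.

So $J$ determines $L^\dagger$. The claim also gives $J=C(L^\dagger)C(L)$, so $L^\dagger$ determines $J$. ∎

**Remark 1.3.** The fibres can be nontrivial. For $q=x_1^2+x_2^2+p^2x_3^2$, the lattices $\langle pe_1,e_2,p^{-1}e_3\rangle$ and $\langle e_1,pe_2,p^{-1}e_3\rangle$ are isometric to $L$ and have the same $L^\dagger$.

**Lemma 1.4.** *Let $L'$ be regular. For each $p$ there are mutually orthogonal hyperbolic pairs $e_i,f_i$ and integers $r_i>0$ such that*
$$L_p=L_0\perp\mathop{\perp}\limits_i\langle e_i,f_i\rangle,\qquad L'_p=L_0\perp\mathop{\perp}\limits_i\langle p^{-r_i}e_i,p^{r_i}f_i\rangle .$$
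*The element $g=\prod_i(e_if_i+p^{r_i}f_ie_i)$ of $O_p$ satisfies*
$$g\bar g=p^{\operatorname{ord}_pd},\qquad L'_p=gL_pg^{-1},\qquad \Upsilon_p=gO_p,\qquad\Psi_p=gO_p\bar g.\tag{1.3}$$

*Proof.* Regularity means that $\beta$ puts the groups $L/(L\cap L')$ and $L'/(L\cap L')$ in duality. Suppose that their $p$-parts have exponent $p^r>1$. Choose $e'\in L'_p$ and $f\in L_p$ with $\beta(e',f)=p^{-r}$. Then $e=p^re'\in L_p$, $p^rf\in L'_p$ and $p^{2r}\mid q(e)$.

By Hensel's lemma, adding a multiple of $p^{2r}f$ to $e$ makes it isotropic. This preserves the condition $p^{-r}e\in L'_p$. Rescale $f$ so that $\beta(e,f)=1$, and replace it by $f-q(f)e$. The unimodular planes $\langle e,f\rangle$ and $\langle p^{-r}e,p^rf\rangle$ split off $L_p$ and $L'_p$. The duality persists on their complements, so induction gives the decomposition.

The elements $e_if_i$ and $f_ie_i$ are complementary idempotents, interchanged by conjugation. Direct multiplication now gives the first two formulas in (1.3), and the last follows from them.

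Each factor of $g$ equals $p^{r_i}\bigl(1+(1-p^{r_i})(p^{-r_i}e_i)f_i\bigr)$. Vectors from different planes anticommute, so $g\in\Upsilon_p$. Finally $n(gx)=g\bar g\,n(x)$, so $gO_p$ has the same index in $O_p$ as $\Upsilon_p$. ∎

Thus a regular $L'$ lies in the genus of $L$, and $\Upsilon(L')$ is locally principal, even at singular primes.

## 2. The two-fold covering

First let $m=3$. By Lemma 1.4, a regular class with multiplier $b^2$ has degree $b$. Call a left or right ideal $I\subset O$ *of type $b$* if $O/I\cong(\mathbb Z/b)^2$ as a group. Call it *strictly one-sided* if, moreover, $I+pO$ is not two-sided for any $p\mid b$.

**Theorem 2.1.** *Let $m=3$ and let $b>1$ be any integer. Then $\Upsilon$ is a bijection from the regular classes with multiplier $b^2$ onto the strictly one-sided right ideals of type $b$.*

*Hence all strictly one-sided ideals of type $b$ are classes of automorphs of $n$ with multiplier $b$, and they cover these regular classes twice. The fibre over $L'$ consists of $\Upsilon(L')$ and its conjugate, both of which divide $\Psi(L')$.*

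*Proof.* Let $I$ be a right ideal of type $b$. Take $p^r\,\|\,b$ and put $R=\mathbb Z/p^r$. The image $\tilde I$ of $I$ in $O\otimes R$ is a direct summand of rank 2. Modulo $p$ it is a proper right ideal, so it contains no nonzero scalar. It therefore maps isomorphically onto a direct summand of rank 2 of
$$(O\otimes R)/R=\textstyle\bigwedge^2L\otimes R .$$
Such a summand is $e\wedge L$ for a primitive $e\in L\otimes R$, unique up to a unit.

Complete $e=e_1$ to a basis. Then $\tilde I$ is spanned by elements $e_1e_2+\alpha$ and $e_1e_3+\alpha'$ with $\alpha,\alpha'\in R$. In particular, none of its elements involves $e_2e_3$. Multiplying these generators on the right by $e_2e_3$ and $e_3e_2$ respectively gives $\alpha=\alpha'=0$. The identity
$$e_1e_2\cdot e_1e_3=\beta(e_1,e_2)e_1e_3-q(e_1)e_2e_3$$
then gives $q(e)=0$ in $R$. Thus
$$I_p=p^rO_p+eL_p,\qquad q(e)\equiv0\pmod{p^r}.\tag{2.1}$$

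If $\beta(e,L)\equiv0\pmod p$, then $I+pO$ is stable under conjugation, hence two-sided. Conversely, suppose that $I+pO$ is two-sided. Its conjugate is a right ideal of type $p$ with the same image in $\bigwedge^2L\otimes\mathbb F_p$, so the two coincide by (2.1). Then $\beta(e,v)=ev+ve$ lies in $I+pO$, and so is divisible by $p$, for every $v\in L$.

Hence $I$ is strictly one-sided exactly when $e$ is a nonsingular zero of $q$ modulo $p$ for each $p\mid b$. In that case $e$ lifts to an isotropic vector of $L_p$ belonging to a hyperbolic pair $e,f$. Replacing this pair by $p^{-r}e,p^rf$ at each $p\mid b$ defines a regular class of degree $b$. By Lemma 1.1 its image under $\Upsilon$ is given by (2.1).

By Lemma 1.4 every regular class of degree $b$ has this form. Injectivity was proved in Theorem 1.2. Conjugation fixes $\Psi(L')$ and interchanges left and right ideals, which gives the last assertions. ∎

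Some restriction on the quaternary classes is necessary at singular primes. The sum of three squares has no primitive automorph with multiplier 4, whereas the sum of four squares has automorphs with multiplier 2. At nonsingular primes we recover [1], and we can also settle the covering question for every $m$.

**Theorem 2.2.** *Let $p\nmid\Delta$, with $p$ odd if $m>3$. Let $\mathcal M$ be the set of classes of automorphs of $n$ with multiplier $p$ that are left or right ideals of $O$.*

1. *For $L'$ of degree $p$, exactly two members of $\mathcal M$ divide $\Psi(L')$. No member divides two different such lifts.*
2. *Every member of $\mathcal M$ divides such a lift if and only if $m\le5$.*
3. *If $m=3$, every class of automorphs of $n$ with multiplier $p$ belongs to $\mathcal M$.*

*Proof.* We have $O/pO=\operatorname{End}(F)$ with $F=\mathbb F_p^{2^k}$, and $n$ is nonsingular modulo $p$. The classes with multiplier $p$ are therefore the inverse images of the totally isotropic subspaces of dimension $\kappa/2$. None of them is a two-sided ideal.

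(1) The element $\bar g$ of (1.3) is nonzero modulo $p$. Hence $O_p\bar gO_p=O_p$, and so $\Psi(L')O=\Upsilon(L')$. Comparing indices, a right ideal in $\mathcal M$ that contains $\Psi(L')$ equals $\Upsilon(L')$. Now use conjugation and the injectivity of $\Upsilon$.

(3) For $m=3$ the form $n$ is the determinant on $M_2(\mathbb F_p)$. Its isotropic planes are the minimal left and right ideals.

(2) The case $m=3$ follows from Theorem 2.1, so let $m\ge5$. Classes of degree $p$ are Kneser's $p$-neighbours. They correspond to the isotropic lines of $L/pL$, and there are $(p^{2k}-1)/(p-1)$ of them.

Conjugation on $\operatorname{End}(F)$ is adjoint to a nonsingular symmetric or alternating form on $F$. A right ideal of dimension $\kappa/2$ has the form $\{x:xF\subset U\}$, where $\dim U=l=2^{k-1}$. It is isotropic for $n$ exactly when $\bar yx=0$ for all its elements $x,y$, that is, when $U$ is totally isotropic. Such subspaces exist by (1). Their number is $\prod_{i=1}^{l}(p^i+1)$ in the alternating case and $\prod_{i=0}^{l-1}(p^i+1)$ in the symmetric case.

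For $k=2$, conjugation fixes a space of dimension 6, so the form is alternating. The count is then $(p+1)(p^2+1)$, which is the number of neighbours. For $k\ge3$ the count exceeds $p^{l(l-1)/2}\ge p^{2k}$, and so exceeds the number of neighbours. ∎

## 3. Spinor lattices

From now on $q$ is positive definite and $a$ is a square-free positive integer. Let $N$ be the product of the primes dividing $2a\Delta$, and put
$$\langle v,w\rangle=\frac{\beta(v,w)}{2a},\qquad \Sigma=\{u\in V:\ q(u)=a\}.$$
A *spinor space* is a rational vector space $W$ of dimension $4k=2(m-1)$ with a linear map $v\mapsto S_v\in\operatorname{End}W$ such that $S_v^2=\langle v,v\rangle$. It is a module over the Clifford algebra of $q/a$, and $C_0(V)$ acts on it by $vw\mapsto aS_vS_w$.

There is a positive definite form $\nu(x)=(x,x)$ on $W$ for which all $S_v$ are self-adjoint. To construct it, take an orthogonal basis $v_i$ of $V$ and any positive definite form $\nu_0$ on $W$, and put
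$$\nu(x)=\sum_{T\subset\{1,\dots,m\}}\nu_0\Bigl(\prod_{i\in T}S_{v_i}\,x\Bigr)\prod_{i\in T}\langle v_i,v_i\rangle^{-1}.$$
Define a quadratic map $h:W\to V$ by $\langle h(x),v\rangle=(S_vx,x)$. For $u\in\Sigma$ put $W_u=\{x:S_ux=x\}$.

**Lemma 3.1.** *We have $q(h(x))=a\,\nu(x)^2$. Each $W_u$ has dimension $2k$, and for $t>0$*
$$h(x)=tu\iff x\in W_u\ \text{ and }\ \nu(x)=t.\tag{3.1}$$

*Proof.* Work over $\mathbb R$ and take a unit vector $u$. The eigenspaces $W_\pm$ of $S_u$ are orthogonal. They are interchanged by $S_w$ for $0\ne w\perp u$, so both have dimension $2k$. For $x=x_++x_-$ and $w\perp u$ we have
$$\langle h(x),u\rangle=\nu(x_+)-\nu(x_-),\qquad \langle h(x),w\rangle=2(S_wx_-,x_+).$$
If $x_-\neq0$, the map $w\mapsto S_wx_-$ is a similarity of $u^\perp$ onto $W_+$ with ratio $\nu(x_-)$. So the component of $h(x)$ in $u^\perp$ has squared length $4\nu(x_+)\nu(x_-)$. This proves the first identity.

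For a unit vector $u$, both $h(x)=\nu(x)u$ and $S_ux=x$ are now equivalent to $(S_ux,x)=\nu(x)$, by the case of equality in the Cauchy–Schwarz inequality. ∎

**Lemma 3.2.** *A spinor space exists exactly in the following cases:*

- *$m=3$ and $a\in q(V)$;*
- *$m=5$ and $a\Delta$ is a square;*
- *$m=9$, $a\Delta$ is a square and $C_0(V)\cong M_{16}(\mathbb Q)$.*

*Proof.* The Clifford algebra of $q/a$ is
$$C_0(V)\otimes\mathbb Q[\zeta]/(\zeta^2-(-1)^ka\Delta).$$
The dimension of a module is divisible by $2^k$, and $2^k\mid4k$ only for $k=1,2,4$.

For $k=1$, Lemma 3.1 shows that $a\in q(V)$ is necessary. Conversely, given $u_0\in\Sigma$, take
$$W=C_0(V),\qquad S_vx=a^{-1}vxu_0.\tag{3.2}$$

For $k=2$ we have $C_0(V)\otimes\mathbb R=M_2(\mathbb H)$, so $C_0(V)=M_2(D)$ with $D$ a definite quaternion algebra. Its simple module has dimension 8. For $k=4$, a $C_0(V)$-module of dimension 16 exists exactly when the algebra is split.

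In the last two cases $\zeta$ must act as a square root of $a\Delta>0$ in the commutant, which is $D$ or $\mathbb Q$. This is possible exactly when $a\Delta$ is a square. ∎

Assume until the end of §4 that a spinor space exists. For $k=1$ we use (3.2), with $\nu$ a multiple of $n$.

For $k=1,2$ let $D$ be the commutant of the operators $S_v$, acting on the right. It is $\mathbb Q(\sqrt{-a\Delta})$ if $k=1$, and a definite quaternion algebra split at the primes $p\nmid\Delta$ if $k=2$. Taking adjoints is a positive involution of $D$, hence the standard one. Thus $\nu(x\delta)=\nu(x)\operatorname{nr}\delta$, where $\operatorname{nr}$ is the norm of $D$.

Fix a maximal order $\mathfrak o\subset D$ and representatives $\mathfrak a_1,\dots,\mathfrak a_H$ of its left ideal classes. Let $w_j$ be the number of units of the right order of $\mathfrak a_j$. For $k=4$ put instead $\mathfrak o=\mathfrak a_1=\mathbb Z$, $\operatorname{nr}\mathfrak a_1=1$, $H=1$ and $w_1=240$.

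Let $\varepsilon$ be the Kronecker character of $D$ if $k=1$, the principal character modulo the discriminant of $D$ if $k=2$, and the constant 1 if $k=4$. Put
$$\rho(c)=\sum_{d\mid c}\varepsilon(d)d^{k-1},$$
with $\rho(c)=0$ if $c$ is not a positive integer. We use the following classical facts; see [15] for the quaternionic ones. For $k=1,2$, a maximal order of $D$ has $\rho(c)$ integral right ideals of norm $c$. For $k=4$, the form $E_8$ represents $c$ exactly $240\rho(c)$ times. In all three cases
$$\sum_jw_j^{-1}=\tfrac12L(1-k,\varepsilon),\tag{3.3}$$
by Dirichlet's class number formula, Eichler's mass formula and $\zeta(-3)=1/120$ respectively.

For $u\in\Sigma$, let $\ell(u)$ be the positive number for which $\ell(u)u$ is a primitive vector of $L$. It is an integer because $a$ is square-free. Given a lattice $\Lambda\subset W$, let $s(u)>0$ generate the fractional ideal spanned by $\nu(\Lambda\cap W_u)$.

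**Lemma 3.3.** *After rescaling $\nu$, there is a lattice $\Lambda=\Lambda\mathfrak o$ in $W$ with the following properties.*

1. *For $p\nmid N$, the lattice $\Lambda_p$ is unimodular and stable under all $S_v$ with $v\in L$.*
2. *For $p\mid N$ and $u\in\Sigma$, we have $\operatorname{ord}_ps(u)\le\operatorname{ord}_p\ell(u)$.*
3. *If $k=1$, then $O\Lambda=\Lambda$. If $k=4$ and $p\mid N$, then every $(\Lambda\cap W_u)_p$ is similar to an even unimodular lattice.*

We call such a $\Lambda$ a *spinor lattice* for $L$.

*Proof.* The operators $O+aS_LO$ form a ring that is finitely generated as a group and commutes with $\mathfrak o$. Start with a lattice stable under both rings.

Let $p\nmid N$. Write $L_p=\mathbb Z_pu\perp K$ with $\langle u,u\rangle=1$, and split $\Lambda_p=\Lambda_+\perp\Lambda_-$ under $S_u$. Replacing $u$ by $-u$ if necessary, choose $x\in\Lambda_-$ such that $\nu(x)$ generates $(\Lambda_p,\Lambda_p)$.

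For the form $\nu/\nu(x)$, the lattice $\Lambda_+$ is integral and contains the unimodular lattice $S_Kx$ of full rank. So $\Lambda_+$ is unimodular for this form. The same holds for $\Lambda_-=S_w\Lambda_+$, where $w\in K$ and $\langle w,w\rangle$ is a unit. The scale $\nu(x)$ is a unit for almost all $p$, so one rational rescaling of $\nu$ gives (1).

Now let $k=4$ and $p\mid N$. Fix $u_0\in\Sigma$, with eigenspaces $W_\pm$ and orthogonal complement $K$. Choose nonzero $w_0\in K$ and $x_0\in W_-$. Identify $K$ and $W_-$ with $W_+$ by the similarities $w\mapsto S_wx_0$ and $x\mapsto S_{w_0}x$. Then $(w,x)\mapsto S_wx$ becomes a product on $W_+$ with identity $S_{w_0}x_0$ and multiplicative norm $\operatorname{nr}=\nu/\nu(S_{w_0}x_0)$. So $W_+$ is an octonion algebra.

Over $\mathbb Q_p$ this algebra is split. It therefore contains the order $\mathfrak m$ of integral Zorn matrices, whose norm is even unimodular. Replace $\Lambda_p$ by $\mathfrak m\oplus\mathfrak m$.

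If $u=\alpha u_0+w'\ne u_0$ with $w'\in K$, then $W_u$ is the graph of $x\mapsto wx$, where $w=w'/(1-\alpha)$. So $(\Lambda\cap W_u)_p$ is similar to
$$X_w=\{x\in\mathfrak m:\ wx\in\mathfrak m\},$$
which depends only on $w$ modulo $\mathfrak m$. If $w\in\mathfrak m$, it equals $\mathfrak m$.

Otherwise $p^rw$ is primitive in $\mathfrak m$ for some $r>0$. We may assume that $\operatorname{ord}_p\operatorname{nr}w\le-r$: if this fails, add to $w$ an element of $\mathfrak m$ whose polar product with $p^rw$ is 1. Then $w^{-1}\in\mathfrak m$, and $X_w=w^{-1}\mathfrak m$ is similar to $\mathfrak m$. This gives (3).

Finally, for $u\in\Sigma$ write $\ell=\ell(u)$, $y=\ell u$ and $P=\ell+S_y$. Then
$$PW=W_u,\qquad P^2=2\ell P,\qquad \nu(Px)=2\ell\,(Px,x).\tag{3.4}$$
Choose a positive integer $c_1$ with $c_1S_L\Lambda\subset\Lambda$. The linear map sending $(t,y)\in\mathbb Z\oplus L$ to the quadratic form $((t+S_y)x,x)$ on $\Lambda$ is injective. So the content of the image of a primitive vector divides a fixed number $c_2\ne0$. By (3.4), $s(u)$ divides $2c_1^2c_2\,\ell(u)$ for all $u$. Replacing $\Lambda$ by $N^{-j}\Lambda$ with $j$ large gives (2) and preserves (1) and (3). ∎

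Fix a spinor lattice $\Lambda$, and put
$$\Lambda_j=\Lambda\mathfrak a_j,\qquad \nu_j=\nu/\operatorname{nr}\mathfrak a_j,\qquad h_j=h/\operatorname{nr}\mathfrak a_j .$$

**Lemma 3.4.** *For $u\in\Sigma$, the ratio $\ell(u)/s(u)$ is an integer whose prime factors divide $N$. For every rational $t>0$,*
$$\sum_jw_j^{-1}\,\#\{x\in\Lambda_j:\ h_j(x)=tu\}=\rho\bigl(t/s(u)\bigr).\tag{3.5}$$

*Proof.* Let $p\nmid N$ and keep the notation of (3.4). We claim that $P$ has rank $2k$ on $\Lambda/p\Lambda$. If $p\nmid\ell$, this holds because $P/2\ell$ is an integral projection. If $p\mid\ell$, then $P\equiv S_y$. As $y$ is primitive, some $y'\in L_p$ satisfies $S_yS_{y'}+S_{y'}S_y=1$. This forces the rank to be at least $2k$, and the claim follows.

Hence $P\Lambda_p=(\Lambda\cap W_u)_p$. For a primitive vector $x'$ of this lattice,
$$(P\Lambda_p,x')=2\ell\,(\Lambda_p,x')=\ell\,\mathbb Z_p .$$
So $\nu/\ell$ is unimodular on it, and $\operatorname{ord}_ps(u)=\operatorname{ord}_p\ell$. Together with Lemma 3.3(2), this proves the first assertion.

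For $k=4$, the form $\nu/s(u)$ on $\Lambda\cap W_u$ is now even unimodular at every prime. It is therefore $E_8$, and (3.5) follows from (3.1).

For $k=1,2$ we have $W_u=x_0D$ for some $x_0$, and $\Lambda\cap W_u=x_0\mathfrak b$ for a right $\mathfrak o$-ideal $\mathfrak b$. Then $s(u)=\nu(x_0)\operatorname{nr}\mathfrak b$. As $\mathfrak a_j$ is locally principal, $\Lambda_j\cap W_u=x_0\mathfrak b\mathfrak a_j$.

By (3.1), the vectors counted in (3.5) are the $x_0\delta$ for which $\delta(\mathfrak b\mathfrak a_j)^{-1}$ is an integral right ideal of norm $t/s(u)$ in the left order of $\mathfrak b$. The ideals $(\mathfrak b\mathfrak a_j)^{-1}$ represent the right ideal classes of that maximal order. So each integral ideal of this norm arises for exactly one $j$, and then for exactly $w_j$ values of $\delta$. ∎

**Remark 3.5.** Spinor lattices are compatible with the automorph class lift. Let $L'$ have degree $d$ prime to $N$. Replace $\Lambda_p$ by $\Upsilon(L')_p\Lambda_p=g\Lambda_p$ at each $p\mid d$. We have $\nu(gx)=g\bar g\,\nu(x)$ and $gS_vg^{-1}=S_{gvg^{-1}}$. By (1.3), the new lattice is a spinor lattice for $L'$, with form $\nu/d$ and map $h/d$. Thus $L'$ lifts to an automorph class with multiplier $d$ in $2(m-1)$ variables.

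## 4. Shimura's lift of individual theta-series

Let $\chi(d)=\bigl(\frac{(-1)^ka\Delta}{d}\bigr)$ for $d$ prime to $N$, and $\chi(d)=0$ otherwise. Write $r(q,c)$ for the number of $y\in L$ with $q(y)=c$. The $a$-th Shimura lift of $\Theta(z,q)=\sum_c r(q,c)e^{2\pi icz}$ is
$$\Theta^{(a)}(z,q)=\tfrac12L(1-k,\chi)+\sum_{t\ge1}A(t)e^{2\pi itz},\qquad A(t)=\sum_{d\mid t}\chi(d)d^{k-1}r(q,at^2/d^2).$$
Since $a$ is square-free,
$$A(t)=\sum_{\substack{y\in L\\ q(y)=at^2}}\sigma(y),\qquad\text{where}\quad \sigma(y)=\sum_{d\ge1,\ y\in dL}\chi(d)d^{k-1}.\tag{4.1}$$
These definitions make sense for every odd $m$.

**Theorem 4.1.** *Suppose that $(q,a)$ is in one of the cases of Lemma 3.2. For every $y\in L$ with $q(y)=at^2$ and $t>0$,*
$$\sigma(y)=\sum_{c\mid N}\mu(c)\varepsilon(c)c^{k-1}\sum_{j=1}^H\frac1{w_j}\,\#\{x\in\Lambda_j:\ c\,h_j(x)=y\}.\tag{4.2}$$
*Consequently*
$$\Theta^{(a)}(z,q)=\sum_{c\mid N}\mu(c)\varepsilon(c)c^{k-1}\sum_{j=1}^H\frac1{w_j}\sum_{\substack{x\in\Lambda_j\\ c\,h_j(x)\in L}}e^{2\pi i\,c\,\nu_j(x)z}.\tag{4.3}$$
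*Each innermost sum is an integral linear combination of theta-series of lattices of rank $2(m-1)$ on which $c\nu_j$ is integral. For $m=3$ these lattices may be taken to be fractional left ideals of $O$, not necessarily invertible.*

*Proof.* Write $y=tu$. By (3.5), the right side of (4.2) is
$$\sum_{c\mid N}\mu(c)\varepsilon(c)c^{k-1}\rho\Bigl(\frac{t}{c\,s(u)}\Bigr)=\sum_{\substack{d\mid t/s(u)\\ (d,N)=1}}\varepsilon(d)d^{k-1}.$$
The largest integer dividing $y$ in $L$ is $t/\ell(u)$. By Lemma 3.4, $t/s(u)$ is an integer with the same part prime to $N$. Also $\varepsilon(d)=\chi(d)$ for $d$ prime to $N$. This proves (4.2).

Now sum over $y$, using $q(c\,h_j(x))=a(c\,\nu_j(x))^2$. This gives (4.3) except for the constant term, which is supplied by (3.3). The same identity shows that $c\nu_j$ takes integer values on
$$X=\{x\in\Lambda_j:\ c\,h_j(x)\in L\}.$$

Choose a positive integer $M$ with $Mh_j(\Lambda_j)\subset L$. The set $X$ is stable under multiplication by $\mathbb Z$ and under translation by $M\Lambda_j$. It is therefore the union of the finitely many lattices $\mathbb Zx+M\Lambda_j$ with $x\in X$. Inclusion–exclusion writes its characteristic function as an integral combination of those of their intersections.

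Let $m=3$. By (3.2), the condition $S_ux=x$ means $ux=xu_0$. So $h(x)$ is a fixed multiple of $xu_0\bar x$, and $h(\gamma x)=\gamma h(x)\bar\gamma$ for $\gamma\in O$. Since $C(L)\cap V=L$, the set $X$ is stable under $O$. We may therefore use the left ideals $Ox+M\Lambda_j$ instead. ∎

This proves the Corollary of the Introduction when $a\in q(V)$. If $m=3$ and $a\notin q(V)$, all $A(t)$ vanish. By the Hasse–Minkowski theorem there is then a prime $p$ at which $V$ is anisotropic and $-a\Delta$ is a square. This prime divides $N$, so $L(0,\chi)=0$ and the lift is zero.

## 5. Necessity of the conditions

Formula (4.2) relates the representations themselves, and not only their numbers. We now show that no relation of this kind exists in the remaining cases, even if other numbers of variables and arbitrary cancellation are allowed.

For $(t,y)\in\mathbb Q_{>0}\times V$, put $\sigma(t,y)=\sigma(y)$ if $y\in L$ and $q(y)=at^2$, and $\sigma(t,y)=0$ otherwise. A *quadratic parametrization* is a finite collection of

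- positive definite rational quadratic forms $\nu_i$ on spaces $\mathbb Q^{m_i}$,
- homogeneous quadratic maps $h_i:\mathbb Q^{m_i}\to V$,
- functions $\varphi_i:\mathbb Z^{m_i}\to\mathbb C$, periodic modulo some positive integer,

such that for all $(t,y)\in\mathbb Q_{>0}\times V$
$$\sigma(t,y)=\sum_i\ \sum_{\nu_i(x)=t,\ h_i(x)=y}\varphi_i(x).\tag{5.1}$$

We need the following consequence of the circle method [5, Theorem 5]. Let $F$ be a nonsingular indefinite integral form in $r\ge5$ variables, and let $f$ be smooth with compact support in $\mathbb R^r\setminus\{0\}$. Then
$$\lim_{X\to\infty}X^{2-r}\sum_{\substack{x\in\mathbb Z^r\\F(x)=0}}f(x/X)=c_F\int f\,d\mu_F.\tag{5.2}$$
Here $c_F>0$ is the singular series, and $\mu_F=dx/dF$ is the invariant measure on the cone $F=0$, homogeneous of degree $r-2$.

**Theorem 5.1.** *Let $q$ be positive definite in an odd number $m\geq3$ of variables, and let $a\in q(V)$. A quadratic parametrization exists if and only if a spinor space exists.*

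*Proof.* Sufficiency is (4.2), since the condition $c\,h_j(x)\in L$ is periodic. For necessity we may assume $m\ge5$, by Lemma 3.2.

Suppose that (5.1) holds. Define $\nu_i$-self-adjoint operators $S^{(i)}_v$, linear in $v$, by
$$(S_v^{(i)}x,x)_i=\langle h_i(x),v\rangle ,$$
and put $D_i(v)=\det(1+S_v^{(i)})$. Take $v\in V\otimes\mathbb R$ close to zero. Multiply (5.1) by $\exp(-\eta(t+\langle y,v\rangle))$, sum over $(t,y)$, and let $\eta\to0^+$.

By Poisson summation the right side becomes
$$\sum_ic_i\,\eta^{-m_i/2}D_i(v)^{-1/2}+O(1),\tag{5.3}$$
with constants $c_i$ independent of $v$. The left side becomes $\sum_{d\ge1}\chi(d)d^{k-1}G(d\eta)$, where
$$G(\eta)=\sum_{t\ge1}\ \sum_{\substack{y\in L\\ q(y)=at^2}}e^{-\eta(t+\langle y,v\rangle)}.$$

Apply (5.2) to $F=at^2-q(y)$, which has $2k+2$ variables. Dyadic summation shows that $F$ has $O(X^{2k})$ zeros with $0<t\le X$. Hence $G(\eta)=O(\eta^{-2k})$ for all $\eta>0$. The same bound controls the contributions of very small and very large $\eta t$. Therefore
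$$\eta^{2k}G(\eta)\longrightarrow c_F\int_{t>0}e^{-t-\langle y,v\rangle}\,d\mu_F=c\,Q(v)^{-k},\qquad Q(v)=1-\langle v,v\rangle,$$
with $c>0$. The last equality holds because the integral, as a function of the linear form in the exponent, is Lorentz invariant and homogeneous of degree $-2k$.

By dominated convergence, the left side is asymptotic to $c\,L(k+1,\chi)\,Q(v)^{-k}\eta^{-2k}$. Comparison with (5.3) gives, for all small $v$,
$$\sum_{m_i=4k}c_iD_i(v)^{-1/2}=c'\,Q(v)^{-k},\qquad c'\ne0.\tag{5.4}$$

The germs $D_i^{1/2}$ at zero generate a finite extension of the field of complex rational functions on $V$. The polynomial $Q$ is irreducible, and we extend the $Q$-adic valuation to this field. Some term on the left of (5.4) must have valuation at most $-k$. So $Q^{2k}$ divides $D_i$ for some $i$ with $m_i=4k$. Since $\deg D_i\le4k$ and $D_i(0)=1$, we obtain
$$\det(1+\lambda S_v^{(i)})=(1-\lambda^2\langle v,v\rangle)^{2k}.$$
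Thus the eigenvalues of $S^{(i)}_v$ are $\pm\langle v,v\rangle^{1/2}$. Being self-adjoint, this operator is diagonalizable, so its square is $\langle v,v\rangle$. Hence $\mathbb Q^{m_i}$ is a spinor space. ∎

Proposition A follows from Theorems 1.2, 2.1 and 2.2. Proposition B follows from Lemma 3.2 and Theorems 4.1 and 5.1.

## 6. Concluding remarks

The conditions in Proposition B depend only on the rational quadratic space and place no restriction on the level. Formula (4.3) applies to every positive definite quinary form, with $a$ the square-free part of $\Delta$. It also applies, with $a=1$, to every integral form rationally equivalent to a sum of nine squares.

Section 7 of [1] asks whether the lift of a generic ternary theta-series is always proportional to the generic theta-series of $n$. It is not. For the sum of three squares $\chi(2)=0$, so $A(2)=r(q,4a)=r(q,a)=A(1)$. The sum of four squares represents 1 and 2 in 8 and 24 ways, and both forms have class number one. So the Corollary has to allow ideals whose norm forms lie outside the similarity class of $n$.

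Two limits of these results should be noted. Theorem 5.1 excludes identities that come from quadratic maps between representations. It does not exclude that a lift in the remaining cases is a linear combination of theta-series for other reasons, such as a solution of the basis problem, and I have no formula for those cases. Nor does this paper address the intertwining relation for Eichler matrices proposed in [1, (7.1)].

## References

[1] F. Andrianov, *Clifford algebras and Shimura's lift for theta-series*, arXiv:math/9909201.

[2] D. Chan, C. Ingalls, *Conic bundles and Clifford algebras*, arXiv:1101.1705.

[3] M. Eichler, *Quadratische Formen und orthogonale Gruppen*, 2nd ed., Springer, 1974.

[4] M. Eie, A. Krieg, *The Maaß space on the half-plane of Cayley numbers of degree two*, Math. Z. **210** (1992), 113–128.

[5] D. R. Heath-Brown, *A new form of the circle method, and its application to quadratic forms*, J. Reine Angew. Math. **481** (1996), 149–206.

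[6] J. Hein, G. Tornaría, J. Voight, *Computing Hilbert modular forms as orthogonal modular forms*, arXiv:2506.21981.

[7] Y. Ihara, *On certain arithmetical Dirichlet series*, J. Math. Soc. Japan **16** (1964), 214–225.

[8] M. Kneser, *Klassenzahlen definiter quadratischer Formen*, Arch. Math. **8** (1957), 241–250.

[9] M.-A. Knus, *Quadratic and Hermitian Forms over Rings*, Springer, 1991.

[10] T. Netzer, A. Thom, *Polynomials with and without determinantal representations*, arXiv:1008.1931.

[11] P. Ponomarev, *Ternary quadratic forms and Shimura's correspondence*, Nagoya Math. J. **81** (1981), 123–151.

[12] B. Ramakrishnan, B. Sahu, A. K. Singh, *Representations of squares by certain diagonal quadratic forms in odd number of variables*, arXiv:2110.03974.

[13] R. Schulze-Pillot, *Ternary quadratic forms and Brandt matrices*, Nagoya Math. J. **102** (1986), 117–126.

[14] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. **97** (1973), 440–481.

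[15] J. Voight, *Quaternion Algebras*, Graduate Texts in Math. **288**, Springer, 2021.
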